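\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LF}{\mathcal L^{F}}
\newcommand{\LS}{\mathcal L^{S}}
\newcommand{\Ld}{\mathcal L^{\delta}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\mean}{\mathsf m}
\newcommand{\dirac}{\mathsf e}

\title{Sharp Rates and Efficiency in Reduced-Likelihood Estimation of Partially Observed Multiscale Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

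\begin{document}
\maketitle

\begin{abstract}
A fully coupled slow--fast diffusion with scale ratio $\delta$ depends on an unknown parameter and is observed in white noise up to time $T$. Under ellipticity and dissipativity conditions, we prove that the filter of the averaged model approximates the exact filter at the optimal rate $\sqrt\delta$, uniformly in time, for measurable test functions and for every parameter value. We then determine the behavior of the reduced maximum likelihood estimator when $\delta\to0$ and $T\to\infty$ at arbitrary relative speeds. Its asymptotic bias is of order $\delta$, and the centered central limit theorem holds when $T\delta^2\to0$. This condition cannot be relaxed. In this range the estimator is efficient for the full multiscale model, and a deterministic correction makes it efficient in every regime.
\end{abstract}

\noindent{\bf Keywords.} filtering, averaging, parameter estimation, local asymptotic normality, filter stability, dimension reduction.\\
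{\bf Subject classifications.} 93E11, 62M05, 62F12, 60J60.

\section{Introduction}

This paper asks how much is lost when a hidden diffusion with two time scales is filtered and calibrated through its averaged model. For $0<\delta\le1$, let $(X^\delta,U^\delta,Y^\delta)$ take values in $\R^m\times\R^k\times\R^n$ and solve
\begin{equation}\label{model}
\begin{aligned}
dY^\delta_t&=h_\theta(X^\delta_t,U^\delta_t)\,dt+dW_t&&\text{(observed)}\\
dU^\delta_t&=g_\theta(X^\delta_t,U^\delta_t)\,dt+\tau_\theta(X^\delta_t,U^\delta_t)\,dV_t&&\text{(hidden, slow)}\\
dX^\delta_t&=\tfrac1\delta b_\theta(X^\delta_t,U^\delta_t)\,dt+\tfrac1{\sqrt\delta}\sigma_\theta(X^\delta_t,U^\delta_t)\,dB_t&&\text{(hidden, fast).}
\end{aligned}
\end{equation}
Here $Y_0^\delta=0$, the Wiener processes $W,V,B$ are independent, and the parameter $\theta\in\Theta\subset\R^d$ has the unknown true value $\alpha$.

The exact likelihood requires a stiff filter in dimension $m+k$. The proposal of \cite{PS17}, which builds on \cite{PS14}, is to feed the data into the $k$-dimensional filter of the averaged model and to maximize the resulting reduced likelihood. Their theorems state that the two filters merge on a fixed time interval as $\delta\to0$, and that the reduced estimator $\bar\theta^\delta_T$ is consistent and asymptotically normal if $\delta\to0$ first and $T\to\infty$ afterwards. An iterated limit does not say how long a record can be used at a given $\delta$. Nor does it say whether the reduction discards information.

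We answer both questions. The results are as follows.
\begin{enumerate}
\item After an initial layer, the filter error is $O(\sqrt\delta)$ on the whole half-line, for every $\theta$ and every measurable test function of polynomial growth (Theorem \ref{T:filter}). The rate is optimal.
\item For some deterministic $\theta_\delta=\alpha+\delta\,\Gamma(\alpha)+o(\delta)$, we have $\sqrt T(\bar\theta^\delta_T-\theta_\delta)\Rightarrow N(0,I^{-1}(\alpha))$ along \emph{every} sequence $\delta\to0$, $T\to\infty$ (Theorems \ref{T:cons} and \ref{T:clt}). If $\Gamma(\alpha)\neq0$, which does occur, then $\theta_\delta$ can be replaced by $\alpha$ exactly when $T\delta^2\to0$. The filter rate alone would only reach $T\delta\to0$.
\item Along every such sequence, the full multiscale experiment is locally asymptotically normal, with the Fisher information $I(\alpha)$ of the averaged model. Hence $\bar\theta^\delta_T$ is efficient when $T\delta^2\to0$, and a deterministic function of it is always efficient (Theorem \ref{T:lan}).
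\end{enumerate}
Our assumptions on the coefficients are stronger than those of \cite{PS17}: both hidden components are smooth, elliptic and dissipative. In return, the ergodicity and differentiability of the filter, which are assumed there, are proved here. Some strengthening is unavoidable, since under the hypotheses of \cite{PS17} even consistency can fail in a joint limit (Section \ref{S:ex2}). As in that paper, $h$ is bounded. Unbounded $h$ is not treated.

The rate $\sqrt\delta$ on a fixed time interval is due to \cite{INPY}. Other finite-horizon reductions are given in \cite{BNP} for correlated noise and in \cite{ZZ} for block observations. Uniform-in-time averaging for the unconditioned signal is developed in \cite{CDGOS} and \cite{XZ}, and estimation from a directly observed slow variable in \cite{PPS}. For hidden processes with one time scale, asymptotic normality of the maximum likelihood estimator (MLE) is known for linear models \cite{Kut} and finite-state chains \cite{Chi}, and consistency for classes of nonlinear diffusions \cite{NY,EN}. Convergence to a pseudo-true parameter in a fixed misspecified hidden Markov model is proved in \cite{DM}. We know of no earlier joint-limit or efficiency theorem for \eqref{model}.

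Section \ref{S:prelim} gives the assumptions and an averaging estimate in total variation. Section \ref{S:filt} introduces the filters, and Section \ref{S:conv} states their convergence. Section \ref{S:mle} contains the statistical results, and Section \ref{S:ex} shows their sharpness. The longer proofs are in the appendices.

\section{Problem formulation and preliminary results}\label{S:prelim}

Write $z=(x,u)$, $S=(X^\delta,U^\delta)$, $a=\tau\tau^\top$ and $\jb z=(1+|z|^2)^{1/2}$. We omit $\theta$ when it is fixed. The signal $S$ has semigroup $P^\delta_t$ and generator $\Ld=\delta^{-1}\LF+\LS$, where
\[
\LF=b\cdot\nabla_x+\tfrac12\sigma\sigma^\top:\nabla_x^2,\qquad \LS=g\cdot\nabla_u+\tfrac12a:\nabla_u^2 .
\]
The following condition is in force everywhere except in Section \ref{S:ex2}.

\begin{condition}\label{C:main}
The set $\Theta$ is bounded, open and convex. The following hold uniformly for $\theta$ in a neighborhood of $\bar\Theta$.
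\begin{enumerate}
\item The coefficients are $C^\infty$ in $(\theta,x,u)$. The functions $\sigma,\tau,h$ are bounded together with all their derivatives. Every derivative of $b$ or $g$ that involves $x$ or $u$ is bounded, and $|\partial_\theta^\gamma b|\le C_\gamma\jb x$.
\item The matrices $\sigma\sigma^\top$ and $a$ are uniformly positive definite.
\item For some $c,C>0$, we have $b\cdot x\le C-c|x|^2$ and $g\cdot u\le C\jb x^2-c|u|^2$.
\item The initial state $S_0$ is independent of $(W,V,B)$. Its law $\pi_0$ has all moments and does not depend on $(\theta,\delta)$.
\end{enumerate}
\end{condition}

No contractivity is required, so both components may move in multi-well potentials.

Let $|f|_q=\sup|f(z)|/\jb z^q$ and $|f|_{r,q}=\max_{|\beta|\le r}|\partial_u^\beta f|_q$. Let $\cS$ be the class of smooth functions whose derivatives of all orders grow at most polynomially. For a linear operator $A$, we write $A=O(\epsilon)$ if for every $q$ there are $q'$ and $C$ such that $|Af|_{q'}\le C\epsilon|f|_q$. Constants never depend on $\delta$, $\theta$ or time unless this is stated. The rate $c>0$ in $O(e^{-ct})$ may depend on $q$ and may change from line to line.

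We use three standard tools.

\medskip\noindent\emph{(E) Elliptic estimates.} Let $Q_t$ be the semigroup of an SDE whose coefficients are smooth in the state $\xi$ and in a parameter $\lambda$. Suppose that they are uniformly Lipschitz in $\xi$, that they and all their derivatives grow at most polynomially in $\xi$, and that the diffusion matrix is bounded and uniformly elliptic. Then $Q_t$ has a positive density, and on bounded time intervals
\[
\partial_\xi^\beta\,(\partial_\lambda^\gamma Q_t)\,\partial_\xi^{\beta'}=O\big(t^{-(|\beta|+|\beta'|)/2}\big).
\]
The constants depend polynomially on those in the growth bounds. If $\gamma=0$ and all $\xi$-derivatives of the coefficients are bounded, one can take $q'=q$, and $Q_t$ is bounded on each polynomially weighted $C^r$ space. These are consequences of Malliavin integration by parts \cite{KS,Nua}. Each integration by parts costs $t^{-1/2}$, while the pure $\lambda$-derivatives of the solution are $O(\sqrt t)$ in every Malliavin--Sobolev norm; compare \cite{Gob}.

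\medskip\noindent\emph{(H) Harris' theorem.} Let a Markov kernel $Q$ satisfy $Q\cV\le\eta\cV+C$ with $\cV\ge1$ and $\eta<1$. Suppose that, on each sublevel set of $\cV$, the mass of $Q(z,\cdot)\wedge Q(z',\cdot)$ is bounded away from zero. Then $Q$ has a unique invariant law $\mu$, and $|Q^jf-\mu[f]|\le Ce^{-cj}\cV$ whenever $|f|\le\cV$. The constants depend only on those in the hypotheses. See \cite[Theorem 1.2]{HM}, whose proof uses the minorization for two points at a time.

\medskip\noindent\emph{(I) Interpolation.} A smooth Banach-valued function on a bounded convex domain satisfies the Landau--Kolmogorov inequality $\|F\|_{C^r}\le C\|F\|_{C^0}^{1/2}\|F\|_{C^{2r}}^{1/2}$.

\begin{lemma}\label{L:param}
Let $Q_t$ be a Markov semigroup depending on $\lambda$, with invariant law $\mu$. Suppose that $Q_t-\mu=O(e^{-ct})$, and that $\partial^\gamma_\lambda Q_t=O(1)$ for $t\le1$ and all $\gamma$. Then $\partial_\lambda^\gamma\mu=O(1)$ and $\partial_\lambda^\gamma(Q_t-\mu)=O(e^{-ct})$.
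\end{lemma}

\begin{proof}
Write $Q_t$ as a product of $\lceil t\rceil$ steps and apply Leibniz's rule. At most $|\gamma|$ steps are differentiated, and the others merge into operators $Q_s=O(1)$. Hence $\partial^\gamma_\lambda Q_t=O((1+t)^{|\gamma|})$. Since $Q_{t+1}-Q_t=O(e^{-ct})$, (I) gives the same bound for its derivatives. Sum over $t,t+1,\dots$.
\end{proof}

Let $P^F_t$ be the semigroup of $\LF$, which acts on $x$ and has $(u,\theta)$ as a parameter. Each $\jb x^q$, $q\ge2$, is a Lyapunov function for it. By the parabolic Harnack inequality, its density at time one is bounded below on compact sets, uniformly in $(u,\theta)$. Let $\mu_\theta(dx;u)$ be its invariant law, and put $\Pi f(u)=\bar f(u)=\int f(x,u)\mu_\theta(dx;u)$. By (E), (H) and Lemma \ref{L:param},
\begin{equation}\label{frozen}
\partial^\gamma_{u,\theta}\Pi=O(1),\qquad \partial^\gamma_{u,\theta}(P^F_t-\Pi)=O(e^{-ct})
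\end{equation}
as kernels in $x$, uniformly in $(u,\theta)$, with $q'=q$ when $\gamma=0$ and $q\ge2$. The operator $G=\int_0^\infty(P^F_t-\Pi)\,dt$ preserves $\cS$, and on $\cS$
\begin{equation}\label{poisson}
\LF G=G\LF=\Pi-1,\qquad \LF\Pi=\Pi\LF=0 .
\end{equation}

The averaged model is
\begin{equation}\label{avg}
d\bar Y_t=\bar h(\bar U_t)\,dt+dW_t,\qquad d\bar U_t=\bar g(\bar U_t)\,dt+\bar a(\bar U_t)^{1/2}dV_t,\qquad \bar U_0=U_0^\delta.
\end{equation}
By \eqref{frozen}, its coefficients satisfy the hypotheses of (E) and have bounded $u$-derivatives. For $\bar g$, one uses that the derivatives of $\Pi$ annihilate constants and that $|g(x,u)-g(0,u)|\le C|x|$. Also $\bar g\cdot u\le C-c|u|^2$. Let $\bar P_t$ be the semigroup of $\bar U$. We regard \eqref{avg} as the case $\delta=0$, and set $P^0_t=\bar P_t\Pi$ for $t>0$ and $P^0_0=1$.

It\^o's formula and Young's inequality give, for $q\ge2$ and with $c$ independent of $q$,
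\begin{equation}\label{moments}
\E_z\jb{X^\delta_t}^q\le e^{-cqt/\delta}\jb x^q+C_q,\qquad
\E_z\jb{U^\delta_t}^q\le e^{-cqt}\jb u^q+C_q(1+\delta\jb x^q).
\end{equation}
The second bound holds for $\bar U$ with $\delta=0$. Thus $P^\delta_t=O(1)$. Moreover, given $\eta>0$, we can take any large $q$ and then a large $A$ so that $\cV=\jb u^q+A\jb x^q$ satisfies
\begin{equation}\label{lyap}
P^\delta_1\cV\le\eta\cV+C_{\cV}\qquad\text{for all }\delta\in[0,1].
\end{equation}

The next estimate is the analytic core of the paper. It asks for no regularity of the test function, and its second part holds although $\partial_\theta\Ld$ is of size $1/\delta$. It is proved in Appendix \ref{A:tv}.

\begin{proposition}\label{P:tv}
For $\delta\in[0,1]$, $0<t\le1$ and every $\gamma$,
\[
P^\delta_t-P^0_t=O(1\wedge\delta/t),\qquad \partial_\theta^\gamma P^\delta_t=O(1).
\]
\end{proposition}

\begin{corollary}\label{Cor:erg}
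The following hold uniformly in $\delta\in[0,1]$ and $\theta\in\bar\Theta$.
\begin{enumerate}
\item Let $p(z,y)$ be the density of $P^\delta_1$. As $\epsilon\to0$, the integral $\int p(z,y)1_{\{p(z',y)<\epsilon p(z,y)\}}dy$ tends to zero, uniformly for $z,z'$ in compact sets.
\item The semigroup $P^\delta_t$ has an invariant law $\mu^\delta$, with $P^\delta_t-\mu^\delta=O(e^{-ct})$ and $\partial_\theta^\gamma\mu^\delta=O(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The integral is at most $2\int(p(z,y)-p(z',y)/(2\epsilon))_+dy$. This decreases to zero with $\epsilon$, because the densities are positive. It is continuous in $(\delta,\theta,z,z')$ by (E) and, at $\delta=0$, by Proposition \ref{P:tv}. Dini's theorem gives the first claim. That claim supplies the overlap required in (H), so the second follows from \eqref{lyap}, Proposition \ref{P:tv} and Lemma \ref{L:param}.
\end{proof}

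\section{Filtering equations}\label{S:filt}

We treat all filters as functionals of one observation path $Y$. Under $\PP^\delta_\alpha$, this path is generated by \eqref{model} with parameter $\alpha$, or by \eqref{avg} if $\delta=0$. Under $\PP^*$ it is a Wiener process. For $\delta>0$ define the random kernels
\begin{equation}\label{M}
M^\delta_{s,t}f(z)=\E_{s,z}\big[f(S_t)Z_{s,t}\big],\qquad
Z_{s,t}=\exp\Big(\int_s^th_\theta(S_r)\cdot dY_r-\frac12\int_s^t|h_\theta(S_r)|^2dr\Big).
\end{equation}
The expectation is over a copy of the signal that has parameter $\theta$, starts from $z$ at time $s$, and is independent of $Y$. Define $M^0_{s,t}$ in the same way with $(\bar U,\bar h,\bar f)$ in place of $(S,h,f)$, and let $M^\delta_{t,t}=1$. Then $M^\delta_{r,s}M^\delta_{s,t}=M^\delta_{r,t}$. For a probability measure $\lambda$, put
\[
\Phi^\delta_{s,t}\lambda[f]=\frac{\lambda M^\delta_{s,t}f}{\lambda M^\delta_{s,t}1},\qquad
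\pi^{\delta,\theta}_t=\Phi^\delta_{0,t}\pi_0,\qquad H^\delta_t(\theta)=\pi^{\delta,\theta}_t[h_\theta].
\]
By the Kallianpur--Striebel formula, $\pi^{\delta,\theta}_t$ is the exact filter. The reduced filter of \cite{PS17} is $\bar\pi^\theta_t[\bar f]=\pi^{0,\theta}_t[f]$, evaluated on the multiscale data. By \cite[Lemma 3.29]{BC}, the log-likelihood with respect to $\PP^*$ is
\begin{equation}\label{loglik}
\rho^\delta_T(\theta)=\log\pi_0M^\delta_{0,T}1=\int_0^TH^\delta_t(\theta)\cdot dY_t-\frac12\int_0^T|H^\delta_t(\theta)|^2dt .
\end{equation}
We write $\bar H=H^0$ and $\bar\rho_T=\rho^0_T$ for the reduced quantities. The innovation $\nu_t=Y_t-\int_0^tH^\delta_s(\alpha)ds$ is a $\PP^\delta_\alpha$-Wiener process in the filtration of $Y$.

For a functional $\xi$ of $Y$, define
\begin{equation}\label{norm}
\|\xi\|_p=\sup_\kappa\Big(\E\big|\xi\big(W+{\textstyle\int_0^\cdot}\kappa_s\,ds\big)\big|^p\Big)^{1/p},
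\end{equation}
where $\kappa$ ranges over the \emph{deterministic} measurable functions with $|\kappa|\le\sup_{\theta,z}|h_\theta(z)|$. The signal is independent of $W$, so conditioning on it shows that $\|\cdot\|_p$ dominates the norm of every $L^p(\PP^\delta_\alpha)$. The advantage of \eqref{norm} is that $Y$ has independent increments for each $\kappa$.

We write $\xi=O(\epsilon)$ if $\|\xi\|_p\le C_p\epsilon$ for all $p$. For a random field, $\psi=O(\epsilon)$ means that for every $p$ there are $q$ and $C$ with $\|\psi(z)\|_p\le C\epsilon\jb z^q$. Exponential rates may depend on $p$. Derivatives in $\theta$ are taken in these norms, and Sobolev's embedding provides versions that are almost surely smooth.

\section{Convergence of the filters}\label{S:conv}

\begin{theorem}\label{T:filter}
Assume Condition \ref{C:main}. For all $p,q\ge1$ there is $C$ such that, for every measurable $f$, all $\alpha,\theta\in\bar\Theta$, $\delta\in(0,1]$ and $t>0$,
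\[
\Big(\E^\delta_\alpha\big|\pi^{\delta,\theta}_t[f]-\bar\pi^\theta_t[\bar f]\big|^p\Big)^{1/p}
\le\big\|\pi^{\delta,\theta}_t[f]-\bar\pi^\theta_t[\bar f]\big\|_p\le C|f|_q\Big(\sqrt\delta+1\wedge\frac\delta t\Big).
\]
\end{theorem}

In \cite{INPY} the rate $\sqrt\delta$ is proved for $\theta=\alpha$ and $f\in C^4_b$ depending only on $u$, with a constant that depends on the horizon. The convergence in \cite{PS17} allows $\theta\ne\alpha$ and dependence on $x$, but has a fixed horizon and no rate. Neither paper needs the slow component to be elliptic or dissipative. Section \ref{S:ex1} shows that $\sqrt\delta$ cannot be improved, even for smooth functions of $u$. Theorem \ref{T:filter} is proved in Appendix \ref{A:filter}.

\section{Statistical inference based on the reduced likelihood}\label{S:mle}

Let $\bar\theta^\delta_T$ and $\hat\theta^\delta_T$ be measurable maximizers over $\bar\Theta$ of $\bar\rho_T$ and $\rho^\delta_T$, respectively.

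Consider functionals $\xi_{s,t}$ of $(Y_{s+r}-Y_s)_{r\le t-s}$ whose form depends only on $t-s$. We say that they have \emph{short memory} if
\[
\xi_{s,t}=O(1),\qquad \xi_{s,t}-\xi_{s',t}=O(e^{-c(t-s')})\qquad(s\le s'\le t).
\]
Sums and products preserve this property. The following lemma is proved in Appendix \ref{A:filter}.

\begin{lemma}\label{L:memory}
Uniformly in $\delta\in[0,1]$ and $\theta\in\bar\Theta$, the families
\[
H^\delta_{s,t}(\theta)=\Phi^\delta_{s,t}\pi_0[h_\theta],\qquad
\ell_{s,t}(\theta)=\log\frac{\pi_0M^0_{s,t}1}{\pi_0M^0_{s,(t-1)\vee s}1},
\]
and their $\theta$-derivatives of each order, have short memory.
\end{lemma}

Let $\mathbf E^\delta_\alpha$ denote expectation when the signal starts from its invariant law.

\begin{lemma}\label{L:lln}
If $\xi$ has short memory, then $\mean^\delta_\alpha[\xi]=\lim_{t\to\infty}\mathbf E^\delta_\alpha\xi_{0,t}$ exists. Let $(\mathcal F_s)$ be the filtration of signal and observation. Uniformly in $\delta\in[0,1]$ and $\alpha$,
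\begin{equation}\label{mix}
\E^\delta_\alpha\big|\E^\delta_\alpha[\xi_{0,t}|\mathcal F_s]-\mean^\delta_\alpha[\xi]\big|^2\le Ce^{-c(t-s)},\qquad
\E^\delta_\alpha\Big|\frac1T\int_0^T\xi_{0,t}\,dt-\mean^\delta_\alpha[\xi]\Big|^2\le\frac CT .
\end{equation}
\end{lemma}

\begin{proof}
By stationarity and short memory, $\mathbf E^\delta_\alpha\xi_{0,t}$ converges exponentially fast. Let $r=(s+t)/2$. Replacing $\xi_{0,t}$ by $\xi_{r,t}$ costs $O(e^{-c(t-s)})$. Next, $\E^\delta_\alpha[\xi_{r,t}|\mathcal F_s]=P^\delta_{r-s}\varphi(S_s)$, where $\varphi(z)=\E_z\xi_{0,t-r}$ is bounded and $\mu^\delta[\varphi]=\mathbf E^\delta_\alpha\xi_{0,t-r}$. Corollary \ref{Cor:erg} gives the first bound. The second follows by expanding the square.
\end{proof}

Insert $dY=H^\delta(\alpha)dt+d\nu$ in the formula for $\bar\rho_T$. The two lemmas show that the contrast
\begin{equation}\label{K}
K_\delta(\alpha,\theta)=\lim_{T\to\infty}\frac1T\E^\delta_\alpha\bar\rho_T(\theta)
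=\mean^\delta_\alpha\Big[\bar H(\theta)\cdot H^\delta(\alpha)-\frac12|\bar H(\theta)|^2\Big]
\end{equation}
exists and may be differentiated in $\theta$ under $\mean^\delta_\alpha$. With It\^o's isometry and Sobolev's embedding on $\Theta$, they also give, for $T\ge1$,
\begin{equation}\label{ulln}
\E^\delta_\alpha\sup_\theta\big|\partial_\theta^\gamma\big(T^{-1}\bar\rho_T(\theta)-K_\delta(\alpha,\theta)\big)\big|^2\le C_\gamma/T .
\end{equation}
The contrast converges at twice the order of the filter. This is proved in Appendix \ref{A:bias}.

\begin{proposition}\label{P:K}
For each $r$, the functions $K_\delta$, $\delta\in[0,1]$, are bounded in $C^r(\bar\Theta\times\bar\Theta)$. Moreover $|\partial_\theta^\gamma(K_\delta-K_0)|\le C_\gamma\delta$, and $\delta^{-1}\nabla_\theta(K_\delta-K_0)$ converges pointwise as $\delta\to0$.
\end{proposition}

By (I), it follows that $K_\delta\to K_0$ in every $C^r(\bar\Theta\times\bar\Theta)$. The Fisher information of the averaged model is $I(\alpha)=\mean^0_\alpha[\nabla\bar H(\alpha)^\top\nabla\bar H(\alpha)]$. We need only the following identifiability condition, which concerns the averaged model alone.

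\begin{condition}\label{C:id}
The true value $\alpha$ lies in $\Theta$, and $I(\alpha)$ is nonsingular. For $\theta\in\bar\Theta\setminus\{\alpha\}$, the law of $\bar Y$ with stationary $\bar U$ is different under $\theta$ and under $\alpha$.
\end{condition}

\begin{theorem}\label{T:cons}
Assume Conditions \ref{C:main} and \ref{C:id}. For small $\delta$, the function $K_\delta(\alpha,\cdot)$ has a unique maximizer $\theta_\delta$, and
\[
\theta_\delta=\alpha+\delta\,\Gamma(\alpha)+o(\delta),\qquad \Gamma(\alpha)=I^{-1}(\alpha)\lim_{\delta\to0}\delta^{-1}\nabla_\theta K_\delta(\alpha,\alpha).
\]
For all $\delta\in(0,1]$ and $T\ge1$, we have $\E^\delta_\alpha|\bar\theta^\delta_T-\alpha|^2\le C_\alpha(T^{-1}+\delta^2)$.
\end{theorem}

\begin{proof}
By \eqref{K},
\begin{equation}\label{gap}
K_0(\alpha,\alpha)-K_0(\alpha,\theta)=\tfrac12\mean^0_\alpha\big[|\bar H(\theta)-\bar H(\alpha)|^2\big].
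\end{equation}
Thus $\nabla_\theta K_0(\alpha,\alpha)=0$ and $\nabla_\theta^2K_0(\alpha,\alpha)=-I(\alpha)$.

Suppose that \eqref{gap} vanishes at $\theta$. By \eqref{mix}, the relative entropy $\frac12\int_0^\infty\E^0_\alpha|\bar H_t(\theta)-\bar H_t(\alpha)|^2dt$ is finite. The law of the entire path $Y$ under $\PP^0_\alpha$ is therefore absolutely continuous with respect to its law under $\PP^0_\theta$. By Lemma \ref{L:lln}, the time average of a bounded functional of the increments in a finite window converges in probability, under either law, to the corresponding stationary mean. These means must then agree, and so $\theta=\alpha$.

Since $K_\delta\to K_0$ in $C^2$, for small $\delta$ there is a unique maximizer $\theta_\delta$, it tends to $\alpha$, and
\begin{equation}\label{quad}
K_\delta(\alpha,\theta_\delta)-K_\delta(\alpha,\theta)\ge c|\theta-\theta_\delta|^2\qquad(\theta\in\bar\Theta).
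\end{equation}
Taylor's formula gives $0=\nabla_\theta K_\delta(\alpha,\alpha)-(I(\alpha)+o(1))(\theta_\delta-\alpha)$, and Proposition \ref{P:K} yields the expansion of $\theta_\delta$. Finally, \eqref{quad} and the inequality $\bar\rho_T(\bar\theta^\delta_T)\ge\bar\rho_T(\theta_\delta)$ imply
\[
c\,|\bar\theta^\delta_T-\theta_\delta|\le\sup_\theta\big|\nabla_\theta\big(T^{-1}\bar\rho_T(\theta)-K_\delta(\alpha,\theta)\big)\big| .
\]
Now \eqref{ulln} gives the mean square bound for small $\delta$. For the remaining $\delta$ it holds because $\Theta$ is bounded.
\end{proof}

In the next two theorems, limits are taken under $\PP^\delta_\alpha$ along an arbitrary sequence with $\delta\to0$ and $T\to\infty$. Put
\[
\Delta_T=\frac1{\sqrt T}\int_0^T\nabla\bar H_t(\alpha)^\top d\nu_t .
\]

\begin{theorem}\label{T:clt}
Assume Conditions \ref{C:main} and \ref{C:id}. Then $\Delta_T\Rightarrow N(0,I(\alpha))$ and
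\[
\sqrt T(\bar\theta^\delta_T-\theta_\delta)=I^{-1}(\alpha)\Delta_T+o_{\PP}(1).
\]
In particular, if $\delta\sqrt T\to r\in[0,\infty)$, then
\[
\sqrt T(\bar\theta^\delta_T-\alpha)\Rightarrow N\big(r\,\Gamma(\alpha),I^{-1}(\alpha)\big).
\]
If $\delta\sqrt T\to\infty$, then $(\bar\theta^\delta_T-\alpha)/\delta\to\Gamma(\alpha)$ in probability.
\end{theorem}

\begin{proof}
Differentiating \eqref{K} twice at $\theta=\alpha$ gives
\[
\mean^\delta_\alpha[\nabla\bar H^\top\nabla\bar H]=-\nabla^2_\theta K_\delta(\alpha,\alpha)+\mean^\delta_\alpha[\nabla^2\bar H\cdot(H^\delta-\bar H)].
\]
The last term is $O(\sqrt\delta)$ by Theorem \ref{T:filter}, so the left side tends to $I(\alpha)$. By Lemma \ref{L:lln}, the bracket of $\Delta_T$ tends to $I(\alpha)$ in probability. The central limit theorem for continuous martingales gives the first claim.

The score at $\theta_\delta$ is
\[
\nabla\bar\rho_T(\theta_\delta)=\int_0^T\nabla\bar H_t(\theta_\delta)^\top d\nu_t+\int_0^T\zeta_t\,dt,\qquad
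\zeta_t=\nabla\bar H_t(\theta_\delta)^\top\big(H^\delta_t(\alpha)-\bar H_t(\theta_\delta)\big).
\]
The stochastic integral differs from $\sqrt T\Delta_T$ by at most $C\delta\sqrt T$ in $L^2$. The family $\zeta$ has short memory, and $\mean^\delta_\alpha[\zeta]=\nabla_\theta K_\delta(\alpha,\theta_\delta)=0$. Also $\zeta_s=O(\sqrt\delta)$ for $s\ge1$, by Theorems \ref{T:filter} and \ref{T:cons}. Hence \eqref{mix} gives $|\E^\delta_\alpha\zeta_s\cdot\zeta_t|\le C\sqrt\delta\,e^{-c(t-s)}$ for $1\le s\le t$, and
\[
\E^\delta_\alpha\Big|\int_0^T\zeta_t\,dt\Big|^2\le C(1+\sqrt\delta\,T)=o(T).
\]
Thus $T^{-1/2}\nabla\bar\rho_T(\theta_\delta)=\Delta_T+o_{\PP}(1)$. With probability tending to one, $\bar\theta^\delta_T$ is an interior point. Taylor's formula and \eqref{ulln} then give
\[
0=\nabla\bar\rho_T(\theta_\delta)-T\big(I(\alpha)+o_{\PP}(1)\big)(\bar\theta^\delta_T-\theta_\delta).
\]
This proves the expansion. The remaining claims follow from Theorem \ref{T:cons}.
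\end{proof}

The bias can be removed by the score-matching form of indirect inference \cite{GMR,GT}. Let $\check\theta^\delta_T$ be a solution $\vartheta\in\bar\Theta$ of
\[
\nabla_\theta K_\delta(\vartheta,\bar\theta^\delta_T)=0
\]
nearest to $\bar\theta^\delta_T$, and let $\check\theta^\delta_T=\bar\theta^\delta_T$ if there is no solution. This requires $\delta$ to be known. The function $K_\delta$ does not depend on the data, and its definition as a limit in \eqref{K} involves only the model \eqref{model} and the reduced filter.

\begin{theorem}\label{T:lan}
Assume Conditions \ref{C:main} and \ref{C:id}. For every $v\in\R^d$, the exact log-likelihood satisfies
\begin{equation}\label{lan}
\rho^\delta_T(\alpha+v/\sqrt T)-\rho^\delta_T(\alpha)=v\cdot\Delta_T-\tfrac12v\cdot I(\alpha)v+o_{\PP}(1).
\end{equation}
Both $\sqrt T(\hat\theta^\delta_T-\alpha)$ and $\sqrt T(\check\theta^\delta_T-\alpha)$ equal $I^{-1}(\alpha)\Delta_T+o_{\PP}(1)$. So does $\sqrt T(\bar\theta^\delta_T-\alpha)$ if $T\delta^2\to0$.
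\end{theorem}

By Le Cam's third lemma, an estimator with this expansion is regular. By H\'ajek's convolution theorem, the limit law of any regular estimator is $N(0,I^{-1}(\alpha))$ convolved with another law; see \cite[Chapters 6--9]{vdV}. The estimators in the theorem are therefore asymptotically efficient for the full model \eqref{model}.

\begin{proof}
By Theorem \ref{T:filter}, Lemma \ref{L:memory} and (I),
\begin{equation}\label{derclose}
\partial_\theta^\gamma(H^\delta_t-\bar H_t)=O(\delta^{1/4})\qquad(t\ge1).
\end{equation}
Let $d_t=H^\delta_t(\alpha+v/\sqrt T)-H^\delta_t(\alpha)$. The left side of \eqref{lan} is $\int_0^Td_t\cdot d\nu_t-\frac12\int_0^T|d_t|^2dt$. We have $\sqrt Td_t=O(1)$ for all $t$, and $\sqrt Td_t=\nabla\bar H_t(\alpha)v+O(\delta^{1/4}+T^{-1/2})$ for $t\ge1$. This proves \eqref{lan}.

The exact likelihood satisfies \eqref{ulln} with the contrast $\mean^\delta_\alpha[H^\delta(\theta)\cdot H^\delta(\alpha)-\frac12|H^\delta(\theta)|^2]$. This contrast is maximal at $\theta=\alpha$, and by \eqref{derclose} it tends to $K_0(\alpha,\cdot)$ in $C^2$. Moreover,
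\[
T^{-1/2}\nabla\rho^\delta_T(\alpha)=T^{-1/2}\int_0^T\nabla H^\delta_t(\alpha)^\top d\nu_t=\Delta_T+o_{\PP}(1).
\]
The last steps of the two preceding proofs, with $\alpha$ in place of $\theta_\delta$, give the expansion of $\hat\theta^\delta_T$.

Let $\Psi_\delta=\nabla_\theta K_\delta$. By \eqref{gap}, $\Psi_0(\vartheta,\vartheta)=0$ for all $\vartheta\in\Theta$, so $\partial_\vartheta\Psi_0=-\partial_\theta\Psi_0=I(\alpha)$ at $(\alpha,\alpha)$. Since $\Psi_\delta\to\Psi_0$ in $C^2$, the implicit function theorem applies uniformly for small $\delta$. In a fixed neighborhood of $(\alpha,\alpha)$, the zeros of $\Psi_\delta$ thus form a graph $\vartheta=A_\delta(\theta)$. We have $A_\delta(\theta_\delta)=\alpha$, and $\nabla A_\delta(\theta)$ tends to the identity as $(\delta,\theta)\to(0,\alpha)$. With probability tending to one, $\check\theta^\delta_T=A_\delta(\bar\theta^\delta_T)$. Hence $\check\theta^\delta_T-\alpha=(1+o_{\PP}(1))(\bar\theta^\delta_T-\theta_\delta)$, and Theorem \ref{T:clt} completes the proof.
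\end{proof}

\section{Examples}\label{S:ex}

\subsection{Example 1: both rates are sharp}\label{S:ex1}

Let $S_0$ be standard Gaussian in $\R^2$, and consider
\[
dY_t=(\theta+\sin X_t\sin U_t)\,dt+dW_t,\quad dU_t=(X_t-U_t)\,dt+\sqrt2\,dV_t,\quad dX_t=-\tfrac1\delta X_t\,dt+\sqrt{\tfrac2\delta}\,dB_t .
\]
Here $\bar h_\theta=\theta$, and $\bar U$ is a stationary Ornstein--Uhlenbeck process. Conditions \ref{C:main} and \ref{C:id} hold with $I=1$. Under $\mu^\delta$, the pair $(X,U)$ is centered Gaussian, with variances $1$ and $1+c_\delta$ and covariance $c_\delta=\delta/(1+\delta)$. Therefore
\[
\theta_\delta-\alpha=\mu^\delta[\sin x\sin u]=e^{-1-c_\delta/2}\sinh c_\delta,\qquad \Gamma(\alpha)=e^{-1}.
\]
By Theorem \ref{T:clt}, $\sqrt T(\bar\theta^\delta_T-\alpha)\Rightarrow N(0,1)$ if and only if $T\delta^2\to0$.

Now take $\theta=\alpha=0$ and $f(u)=\sin^2u$. The reduced filter $\bar\pi_1[f]$ equals the constant $f_*=\E f(\bar U_1)$. The statistic $\xi=\delta^{-1/2}\int_\delta^1(Y_s-Y_{s-\delta})\,dY_s$ is bounded in $L^2$, uniformly in $\delta$. Conditioning first on $Y$ and then on the signal, we find
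\[
\E\big[(\pi^\delta_1[f]-f_*)\xi\big]=\E\big[(f(U_1)-f_*)\xi\big]
=\sqrt\delta\int_\delta^1\!\!\int_0^1\pi_0P^\delta_{s-\delta v}\,h\,P^\delta_{\delta v}\,h\,P^\delta_{1-s}(f-f_*)\,dv\,ds .
\]
By Proposition \ref{P:tv} and Lemma \ref{L:smooth}, the bounded integrand converges to
\[
\pi_0P^0_s\,h\,P^F_v\,h\,P^0_{1-s}(f-f_*)=e^{-1}\sinh(e^{-v})\,\operatorname{Cov}(\sin^2\bar U_s,\sin^2\bar U_1).
\]
The covariance equals $\frac14e^{-4}(\cosh(4e^{s-1})-1)>0$. By the Cauchy--Schwarz inequality, $\E|\pi^\delta_1[f]-\bar\pi_1[f]|^2\ge c\delta$ for small $\delta$.

\subsection{Example 2: stability of the averaged model is not enough}\label{S:ex2}

Let $\psi(u)=u^2/(1+u^2)$, $\Theta=(-2,2)$, $\alpha=0$, $S_0=0$, and
\[
dY_t=(\theta+\psi(U_t))\,dt+dW_t,\quad dU_t=X_t\,dt,\quad dX_t=-\tfrac1\delta\big(X_t+\psi'(U_t)\big)dt+\sqrt{\tfrac2\delta}\,dB_t .
\]
The averaged equation is $d\bar U=-\psi'(\bar U)dt$, and each of its solutions tends to zero exponentially fast. From any initial condition, the averaged signal and its filter therefore converge to $0$ and to the point mass at $0$. The hypotheses of \cite{PS17} hold. Since $\bar U\equiv0$, the estimator $\bar\theta^\delta_T$ is the projection of $Y_T/T$ onto $\bar\Theta$.

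For $\delta>0$ the signal is a Langevin process, which is strong Feller and irreducible. It has the infinite invariant measure $e^{-x^2/2-\psi(u)/\delta}dx\,du$, and hence no invariant probability. By the Krylov--Bogolyubov argument, the mean fraction of time spent in any compact set tends to zero. As $X$ is tight, $T^{-1}\int_0^T\psi(U_t)dt\to1$ in probability. Thus $\bar\theta^\delta_T\to1\neq\alpha$ for every fixed $\delta$, and also along some sequence with $\delta\to0$ and $T\to\infty$.

\appendix

\section{Proof of Proposition \ref{P:tv}}\label{A:tv}

We use the classical Poisson corrector \cite{PV,KY}, placed on both sides of $P^0_t$ and started only after many fast time units. Operator identities are meant on $\cS$, which suffices for bounds on signed kernels. The case $\delta=0$ follows from (E) and \eqref{frozen}.

Fix $q\ge2$, let $w=\jb x^q\jb u^q$, and write $|A|(z)=\sup_{|f|\le w}|Af(z)|$ and $\|A\|_w=\sup_z|A|(z)/w(z)$. Let $t_0=N\delta\le1$, where $N\ge1$ is chosen below. Constants denoted $C$ do not depend on $N$. Those denoted $C_N$, and those implicit in $O(\cdot)$, may.

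\medskip\noindent\emph{Step 1: the fast time scale.} With $\varepsilon=\sqrt\delta$, the process $\hat X_s=X^\delta_{\delta s}$, $\hat U_s=(U^\delta_{\delta s}-u)/\sqrt\delta$ solves
\[
d\hat X=b\,ds+\sigma\,d\hat B,\qquad d\hat U=\varepsilon g\,ds+\tau\,d\hat V,
\]
with the coefficients evaluated at $(\hat X,u+\varepsilon\hat U)$. This system satisfies (E) with parameter $(\varepsilon,\theta)\in[0,1]\times\bar\Theta$, and its growth constants are polynomial in $u$. Hence $\partial^\gamma_\theta P^\delta_t=O(1)$ for $t\le t_0$. Leibniz's rule over steps of length $\delta$ then gives the crude bound
\begin{equation}\label{crude}
\partial_\theta^\gamma P^\delta_t=O(\delta^{-|\gamma|})\qquad(t\le1,\ 0<\delta\le1).
\end{equation}
In particular, it is enough to prove the proposition for small $\delta$. We claim that, for some $q_1$,
\begin{equation}\label{match}
|P^\delta_{t_0}-P^0_{t_0}|\le CN^{-1/2}w+C_N\sqrt\delta\,\jb z^{q_1}.
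\end{equation}

Let $|f|\le w$. Keep the test function $f(x',u+\sqrt\delta\,u')$ fixed, and change $\varepsilon$ from $\sqrt\delta$ to $0$ in the law of $(\hat X_N,\hat U_N)$. By (E), this costs $C_N\sqrt\delta\jb z^{q_1}$. At $\varepsilon=0$, the process $\hat X$ is the frozen diffusion. Given $\hat X$, the vector $\hat U_N/\sqrt N$ is centered Gaussian with covariance $a_N=N^{-1}\int_0^Na(\hat X_s,u)ds$. The same argument for $\bar U$, together with \eqref{frozen}, replaces $P^0_{t_0}f$ at the same cost by the mean of $f(x',u+\sqrt{t_0}\,y)$ under $\mu(dx';u)\otimes N(0,\bar a(u))(dy)$.

We have $|f(x',u+\sqrt{t_0}y)|\le C\jb{x'}^q\jb u^q\jb y^q$. On compact sets of positive definite matrices, the Gaussian density is a Lipschitz function of the covariance with values in $L^1(\jb y^qdy)$. The remaining difference is therefore at most
\[
C\jb u^q\Big(\E\big[\jb{\hat X_N}^q|a_N-\bar a(u)|\big]+e^{-cN}\jb x^q\Big).
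\]
Since $a$ is bounded, \eqref{frozen} gives $\E|a_N-\bar a(u)|^2\le C(1\wedge\jb x^q/N)$. Also $(\E\jb{\hat X_N}^{2q})^{1/2}\le e^{-cN}\jb x^q+C$. The Cauchy--Schwarz inequality proves \eqref{match}.

\medskip\noindent\emph{Step 2: the corrector.} For $t_0\le t\le1$ let
\[
\cC_t=G\LS P^0_t+P^0_t\LS G,\qquad Q_t=P^0_t+\delta\,\cC_t,\qquad \cE_t=P^\delta_t-Q_t .
\]
From \eqref{poisson} and $\partial_tP^0_t=\Pi\LS P^0_t=P^0_t\LS\Pi$ we obtain
\[
R_t:=\Ld Q_t-\partial_tQ_t=\delta(\LS\cC_t-\partial_t\cC_t),\qquad
\tilde R_t:=Q_t\Ld-\partial_tQ_t=\delta(\cC_t\LS-\partial_t\cC_t).
\]
Commute all $u$-derivatives until they stand next to $\bar P_t$. Each of $\cC_t$, $R_t/\delta$ and $\tilde R_t/\delta$ becomes a finite sum of terms $A_1\partial_u^\beta\bar P_t\partial_u^{\beta'}A_2$. Here $A_1$ and $A_2$ are products of $\Pi$, $G$, multiplications by coefficients, and $u$-derivatives of these. The order $|\beta|+|\beta'|$ is at most two for $\cC_t$ and at most four for the others. By (E) and \eqref{frozen},
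\begin{equation}\label{res}
\partial_\theta^\gamma\cC_t=O(1/t),\qquad \partial_\theta^\gamma R_t=O(\delta/t^2),\qquad \tilde R_t=O(\delta/t^2).
\end{equation}
In the terms of top order, $A_1$ and $A_2$ contain only $\Pi$, $G$, $a$ and $\bar a$, all of which are bounded in $\|\cdot\|_w$. The case $q'=q$ of (E) therefore gives, after enlarging $q_1$,
\begin{equation}\label{res2}
|\cC_t|\le C\big(t^{-1}w+t^{-1/2}\jb z^{q_1}\big),\qquad |R_t|\le C\delta\big(t^{-2}w+t^{-3/2}\jb z^{q_1}\big).
\end{equation}

\medskip\noindent\emph{Step 3: the choice of $N$.} Duhamel's formula reads
\begin{equation}\label{duh}
\cE_t=P^\delta_{t-t_0}\cE_{t_0}+\int_{t_0}^tP^\delta_{t-s}R_s\,ds .
\end{equation}
By \eqref{moments} and the Cauchy--Schwarz inequality, $P^\delta_sw\le Cw+C\sqrt\delta\jb x^{2q}$. Combining this with \eqref{match} and \eqref{res2}, and enlarging $q_1$ again, we see that $|\cE_t|$ obeys a bound of the form \eqref{match} for all $t\in[t_0,1]$. Let $\cD=\{\jb z^{q_1}\le\delta^{-1/4}\}$. We can fix $N$ so large that, for all small $\delta$,
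\begin{equation}\label{small}
\sup_{t_0\le t\le1}\|1_{\cD}\cE_t\|_w+\int_{t_0}^1\|1_{\cD}R_s\|_w\,ds\le\frac14 .
\end{equation}
Multiplication by $1_{\cD^c}$ is $O(\delta^j)$ for every $j$.

\medskip\noindent\emph{Step 4: the rate.} Let $t=2r$ with $r\ge t_0$. By \eqref{res}, the three operators
\[
P^\delta_rQ_r-Q_t=\int_r^tP^\delta_{t-s}R_s\,ds,\qquad Q_rP^\delta_r-Q_t=\int_r^t\tilde R_sP^\delta_{t-s}\,ds,\qquad Q_rQ_r-Q_t
\]
are $O(\delta/t)$. Expanding $\cE_r\cE_r$, and using $\cE_r=O(1)$, we get
\[
\cE_t=\cE_r\cE_r+O(\delta/t)=\cE_r1_{\cD}\cE_r+O(\delta/t).
\]
Let $e(t)=\sup_z|\cE_t|(z)/\jb z^{q'}$ with $q'$ large. By \eqref{small}, $te(t)\le\frac12re(r)+C_N\delta$. Since $te(t)\le C_N\delta$ for $t\le2t_0$, dyadic induction gives $e(t)\le C_N\delta/t$ on $[t_0,1]$. Together with $\delta\cC_t=O(\delta/t)$ and the trivial bound $P^\delta_t-P^0_t=O(1)$, this proves the first assertion.

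\medskip\noindent\emph{Step 5: the derivatives.} We argue by induction on $|\gamma|$. By Step 1 and \eqref{res}, all $\theta$-derivatives of $Q_t$ and of $\cE_{t_0}$ are $O(1)$, and $\int_{t_0}^1\delta s^{-2}ds\le1$. Differentiating \eqref{duh} and using the induction hypothesis gives
\[
\partial_\theta^\gamma P^\delta_t=O(1)+(\partial_\theta^\gamma P^\delta_{t-t_0})\cE_{t_0}+\int_{t_0}^t(\partial_\theta^\gamma P^\delta_{t-s})R_s\,ds .
\]
Insert $1_{\cD}+1_{\cD^c}$ in front of $\cE_{t_0}$ and $R_s$. The terms with $1_{\cD^c}$ are $O(1)$ by \eqref{crude}. For large $q'$, the number $e_\gamma=\sup_{t\le1,z}|\partial_\theta^\gamma P^\delta_t|(z)/\jb z^{q'}$ is finite by \eqref{crude}, and \eqref{small} shows that $e_\gamma\le C_N+e_\gamma/4$. As $q$ was arbitrary, the proof is complete. \qed

\section{Proofs of Theorem \ref{T:filter} and Lemma \ref{L:memory}}\label{A:filter}

We begin with a stability estimate that is uniform in $\delta$. The use of two copies of the signal together with a count of visits to a compact set comes from \cite{KV} and \cite{DFMP}. Here an exchange of endpoints replaces their two-sided bounds on transition densities.

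\begin{lemma}\label{L:stab}
For all $p,q$ there are $C,c,q'$ such that, for $\delta\in[0,1]$, $s\le t$ and probability measures $\lambda,\lambda'$,
\[
\big\|\Phi^\delta_{s,t}\lambda[\jb z^q]\big\|_p
+e^{c(t-s)}\big\|\,|\Phi^\delta_{s,t}\lambda-\Phi^\delta_{s,t}\lambda'|[\jb z^q]\big\|_p
+\Big\|\frac{\lambda'M^\delta_{s,t}1}{\lambda M^\delta_{s,t}1}\Big\|_p\le C(\lambda+\lambda')[\jb z^{q'}].
\]
\end{lemma}

\begin{proof}
Take $s=0$, fix $\kappa$ in \eqref{norm}, and write $\Phi_t=\Phi^\delta_{0,t}$. For $\delta=0$, run the argument with $(\bar U,\bar h)$ and apply $\Pi$ at the end. Since $h$ is bounded, Jensen's inequality gives, for real $r$,
\begin{equation}\label{Zmom}
\E Z_{0,t}^r\le e^{C_rt},\qquad \E(\lambda M^\delta_{0,t}1)^r\le e^{C_rt}.
\end{equation}
Below, $C_0$ denotes constants that depend only on $\sup|h|$.

\emph{Moments.} By \eqref{Zmom}, H\"older's inequality and \eqref{lyap},
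\[
\E\,\Phi_1\lambda[\cV^{1/2}]\le C_0\lambda[(P^\delta_1\cV)^{1/2}]\le C_0\sqrt\eta\,\lambda[\cV^{1/2}]+C .
\]
Choose $\eta$ with $C_0\sqrt\eta\le1/2$ and iterate, using the independence of the increments of $Y$. A final fractional step costs a constant factor. Hence $\sup_t\E\,\Phi_t\lambda[\jb z^q]\le C\lambda[\jb z^q]$ for all large $q$. Jensen's inequality gives the bound on $p$th moments.

\emph{Forgetting.} Let $S,S'$ be independent copies of the signal, started from $\lambda,\lambda'$ and independent of $Y$. Let $Z,Z'$ be their weights on $[0,t]$, and let $l=\lfloor t\rfloor$. The kernel $M^\delta_{j,j+1}$ has a density $\omega_j(z,y)=p(z,y)e_j(z,y)$, where $e_j(z,y)$ is the mean of $Z_{j,j+1}$ over the bridge from $z$ to $y$. By Jensen's inequality, $\E\,e_j(z,y)^{\pm1}\le C_0$. Define
\[
\chi_j=1\wedge\frac{\omega_j(S_j,S'_{j+1})\,\omega_j(S'_j,S_{j+1})}{\omega_j(S_j,S_{j+1})\,\omega_j(S'_j,S'_{j+1})}.
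\]
The minimum of $\omega_j(z,y)\omega_j(z',y')$ and $\omega_j(z,y')\omega_j(z',y)$ is symmetric in $(y,y')$, so it integrates antisymmetric functions to zero. The kernels $M^\delta\otimes M^\delta$ preserve antisymmetry. Backward induction from the function $f(y)-f(y')$ therefore gives
\begin{equation}\label{swap}
\Phi_t\lambda[f]-\Phi_t\lambda'[f]=\frac{\E\big[ZZ'\,(f(S_t)-f(S'_t))\prod_{j<l}(1-\chi_j)\,\big|\,Y\big]}{\E[ZZ'|Y]} .
\end{equation}

Fix $\eta\in(0,1)$, take $\cV$ from \eqref{lyap}, and let $\cV_j=\cV(S_j)+\cV(S'_j)+C_{\cV}$. Given the past, $\cV_{j+1}$ has mean at most $2\cV_j$. This mean is at most $2\eta\cV_j$ when $(S_j,S'_j)$ lies outside a certain compact set $\mathcal K$. If $N_j$ counts the times before $j$ spent outside $\mathcal K$, then $2^{-j}\eta^{-N_j}\cV_j$ is a supermartingale. Hence $\PP(N_l\ge l/2)\le2^l\eta^{l/2}\E\cV_0$.

The fraction in $\chi_j$ is a product of two ratios of $p$ and four factors $e_j^{\pm1}$. By Corollary \ref{Cor:erg} and Markov's inequality, there is $\epsilon>0$ such that $\{\chi_j<\epsilon\}$ has conditional probability at most $\eta$ whenever $(S_j,S'_j)\in\mathcal K$. The probability that this happens at $l/4$ or more visits to $\mathcal K$ is at most $2^l\eta^{l/4}$. So the event $\mathcal B$ that fewer than $l/4$ of the $\chi_j$, $j<l$, are at least $\epsilon$ satisfies $\PP(\mathcal B)\le2^{l+1}\eta^{l/4}\E\cV_0$.

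Put $\zeta_t=\E[ZZ'1_{\mathcal B}|Y]/\E[ZZ'|Y]\in[0,1]$. By \eqref{Zmom}, $\E\zeta_t\le e^{C_0t}\PP(\mathcal B)^{1/2}$. Given \emph{any} $A>0$, we may choose $\eta$ small enough to obtain from \eqref{swap}
\begin{equation}\label{forget}
\|\Phi_t\lambda-\Phi_t\lambda'\|_{TV}\le Ce^{-ct}+2\zeta_t,\qquad \E\zeta_t\le Ce^{-At}\E\cV_0,
\end{equation}
where $c$, $C$ and $\cV$ depend on $A$. The weighted $L^p$ bound follows from the Cauchy--Schwarz inequality and the moment bound.

\emph{The likelihood ratio.} Let $\Lambda$ be the ratio in the statement and $d_r=\Phi_r\lambda'[h]-\Phi_r\lambda[h]$. By \eqref{loglik}, $\log\Lambda\le\int_0^td_r\cdot dW_r+C_0\int_0^t|d_r|dr$. Since $d$ is bounded, comparison with an exponential martingale and \eqref{forget} give
\[
(\E\Lambda^p)^2\le\E\exp\Big(C_p\int_0^t|d_r|\,dr\Big)\le C\,\E\exp\Big(C'_p\int_0^\infty\zeta_r\,dr\Big),
\]
where $C'_p$ depends only on $p$ and $\sup|h|$. Finally, $\PP(\int_0^\infty\zeta_rdr>j+1)\le\int_j^\infty\E\zeta_r\,dr\le Ce^{-Aj}\E\cV_0$. Take $A>C'_p$.
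\end{proof}

By the independence of increments, Lemma \ref{L:stab} also applies to random initial measures that are determined by $Y$ up to time $s$ and have moments of size $O(1)$. Likewise, if a random signed measure $\lambda$ depends on $Y$ up to time $s$ and a field $\psi$ depends on the later increments, then Minkowski's inequality gives
\begin{equation}\label{indep}
\|\lambda[\psi]\|_p\le\Big\|\int\|\psi(z)\|_p\,|\lambda|(dz)\Big\|_p .
\end{equation}

\begin{lemma}\label{L:block}
Let $0<t-s\le1$, and let the field $\psi=O(1)$ depend only on the increments of $Y$ after $t$. Then
\[
(\partial_\theta^\gamma M^\delta_{s,t})\psi=O(1),\qquad (M^\delta_{s,t}-M^0_{s,t})\psi=O\Big(\sqrt\delta+1\wedge\frac\delta{t-s}\Big).
\]
\end{lemma}

\begin{proof}
Expanding $Z_{s,t}$ in iterated integrals, as in \cite{Oco}, gives for $\delta\in[0,1]$
\begin{equation}\label{chaos}
M^\delta_{s,t}\psi=\sum_{j\ge0}\int_{s<t_1<\dots<t_j<t}P^\delta_{s_0}hP^\delta_{s_1}h\cdots hP^\delta_{s_j}\psi\;dY_{t_1}\cdots dY_{t_j}.
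\end{equation}
Here $s_0,\dots,s_j$ are the successive gaps between $s,t_1,\dots,t_j,t$, and each $h$ is contracted with its $dY$. Let $p\ge2$. By the Burkholder and Minkowski inequalities, a $j$-fold integral whose integrand $\varphi$ is independent of the increments on $[s,t]$ has norm at most $C_p^j(\int\|\varphi\|_p^2)^{1/2}$.

A $\theta$-derivative of the $j$th kernel has at most $(2j+1)^{|\gamma|}$ terms, each with at most $|\gamma|$ differentiated factors. These factors are $O(1)$ by Proposition \ref{P:tv}. Each undifferentiated stretch is dominated by a power of $C$ times a single $P^\delta_r$. The derivative is thus $O(C^j)$. The simplex has volume at most $1/j!$, and the first claim follows.

For the second claim, replace $P^\delta$ by $P^0$ one factor at a time. The difference of the $j$th kernels is $O(C^j\sum_i1\wedge\delta/s_i)$. For $j\ge1$, the integral of $(1\wedge\delta/s_i)^2$ over the simplex is at most $2\delta/(j-1)!$. The term $j=0$ contributes $1\wedge\delta/(t-s)$.
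\end{proof}

Let $\dirac_z$ be the point mass at $z$. We pass from one-step errors to a uniform bound by the usual telescoping argument for stable filters; see \cite{DG}.

\begin{proof}[Proof of Theorem \ref{T:filter}]
Let $|f|_q\le1$. For $t\le1$ the claim follows from Lemma \ref{L:block} and \eqref{Zmom}. For $t>1$, divide $[0,t]$ at points $r_0=0<\dots<r_l=t$ into intervals of length between $1/2$ and $1$. With $\lambda_j=\pi^{\delta,\theta}_{r_j}$,
\[
\pi^{\delta,\theta}_t[f]-\pi^{0,\theta}_t[f]=\sum_{j<l}\big(\Phi^0_{r_{j+1},t}\lambda_{j+1}[f]-\Phi^0_{r_j,t}\lambda_j[f]\big).
\]
Fix $j$, write $r=r_{j+1}$ and $M^\delta=M^\delta_{r_j,r}$, and put
\[
\psi_1(z)=\frac{M^0_{r,t}1(z)}{M^0_{r,t}1(0)},\qquad \psi_2(z)=\psi_1(z)\big(\Phi^0_{r,t}\dirac_z[f]-\Phi^0_{r,t}\dirac_0[f]\big).
\]
These fields depend on the increments after $r$. By Lemma \ref{L:stab}, $\psi_1=O(1)$ and $\psi_2=O(e^{-c(t-r)})$. The $j$th term of the sum equals
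\[
\frac{\lambda_jM^\delta\psi_2}{\lambda_jM^\delta\psi_1}-\frac{\lambda_jM^0\psi_2}{\lambda_jM^0\psi_1}.
\]
The first denominator is $(\lambda_jM^\delta1)\,(\lambda_{j+1}M^0_{r,t}1)/(\dirac_0M^0_{r,t}1)$. Its reciprocal is $O(1)$ by \eqref{Zmom} and Lemma \ref{L:stab}, and the same holds for the second. By Lemma \ref{L:block} and \eqref{indep}, the denominators differ by $O(\sqrt\delta)$, while the numerators are $O(e^{-c(t-r)})$ and differ by $O(\sqrt\delta e^{-c(t-r)})$. So the $j$th term is $O(\sqrt\delta e^{-c(t-r)})$, and the sum is $O(\sqrt\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:memory}]
Fix $t$ and let $v_r=M^\delta_{r,t}1$. Call a field $\psi$ \emph{controlled at $r$} if it depends on the increments after $r$ and $\psi/v_r(0)=O(1)$. For $r'\le r$,
\[
\frac{v_r(0)}{v_{r'}(0)}=\frac1{M^\delta_{r',r}1(0)}\cdot\frac{v_r(0)}{\Phi^\delta_{r',r}\dirac_0[v_r]},
\]
and the last factor is $O(1)$ by Lemma \ref{L:stab}. Let $\psi$ be controlled at $r$. Since $M^\delta_{r',r}\psi(z)=M^\delta_{r',r}1(z)\,\Phi^\delta_{r',r}\dirac_z[\psi]$, Lemma \ref{L:stab} and \eqref{indep} show that $M^\delta_{r',r}\psi$ is controlled at $r'$, uniformly in $r-r'$. If $r-r'\le1$, so is $(\partial_\theta^\gamma M^\delta_{r',r})\psi$, by Lemma \ref{L:block} and \eqref{Zmom}.

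Let $f=1$ or $f=h_\theta$, and apply Leibniz's rule to $M^\delta_{s,t}f$ over unit steps. Each term is built by at most $2|\gamma|+1$ of these two operations. Therefore, for $\lambda=\pi_0$, and for $\lambda=\dirac_z$ as a field in $z$,
\begin{equation}\label{poly}
\frac{\partial_\theta^\gamma(\lambda M^\delta_{s,t}f)}{\lambda M^\delta_{s,t}1}=O\big((1+t-s)^{|\gamma|}\big).
\end{equation}
The $\theta$-derivatives of $H^\delta_{s,t}$ and $\ell_{s,t}$ thus grow at most polynomially in $t-s$.

The undifferentiated families have short memory by Lemma \ref{L:stab}. For $\ell$, one also uses \eqref{Zmom}, \eqref{indep} and the identity $\ell_{s,t}=\log\Phi^0_{s,t-1}\pi_0[M^0_{t-1,t}1]$, valid for $t-s\ge1$. When $s'-s\le1$, (I) now shows that the derivatives of $H^\delta_{s,t}-H^\delta_{s',t}$ and $\ell_{s,t}-\ell_{s',t}$ are $O(e^{-c(t-s')})$. Summing over unit steps gives both properties in the definition of short memory.
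\end{proof}

\section{Proof of Proposition \ref{P:K}}\label{A:bias}

The error in the kernels of \eqref{chaos} is concentrated on strips of width $\delta$. It has size $\sqrt\delta$ in $L^2$, but only size $\delta$ against a functional with two bounded Malliavin derivatives. To make this precise we need the first-order expansion for smooth test functions, which is of the type given in \cite{KY}.

\begin{lemma}\label{L:smooth}
For $\psi\in\cS$ and $s>0$ in a bounded interval,
\[
P^\delta_s\psi-P^0_s\psi=(P^F_{s/\delta}-\Pi)\psi+\delta\,\mathcal R^\delta_s\psi,\qquad |\mathcal R^\delta_s\psi|_{q'}\le C|\psi|_{4,q}.
\]
For fixed $s$, the function $\mathcal R^\delta_s\psi$ converges pointwise as $\delta\to0$.
\end{lemma}

\begin{proof}
Apply Duhamel's formula to $P^0_s\psi+\delta G\LS P^0_s\psi+(P^F_{s/\delta}-\Pi)\psi$. By \eqref{poisson}, this gives
\begin{align*}
\mathcal R^\delta_s\psi={}&G\LS P^0_s\psi-P^\delta_sG\LS\Pi\psi+\int_0^sP^\delta_{s-r}(\LS-\partial_r)G\LS P^0_r\psi\,dr\\
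&+\int_0^{s/\delta}P^\delta_{s-\delta r}\LS(P^F_r-\Pi)\psi\,dr .
\end{align*}
The bound follows from (E) and \eqref{frozen}. The convergence follows from Proposition \ref{P:tv} and dominated convergence.
\end{proof}

In the rest of the proof, the functionals have parameter $\theta$ and the data have parameter $\alpha$.

\medskip\noindent\emph{Step 1: a series for the contrast.} For integers $L\ge1$ let $F_L=\ell_{0,L}(\theta)-\ell_{1,L}(\theta)$. This is a functional of $Y$ on $[0,L]$ that does not depend on $\delta$. Since $\ell_{0,L}=\bar\rho_L-\bar\rho_{L-1}$, Lemma \ref{L:lln} and stationarity give
\begin{equation}\label{series}
K_\delta(\alpha,\theta)=\mean^\delta_\alpha[\ell(\theta)]=\sum_{L\ge1}\mathbf E^\delta_\alpha F_L,\qquad
\mathbf E^\delta_\alpha F_L=\int\mu^\delta_\alpha(dz)\,\E^*\big[F_L\,M^{\delta,\alpha}_{0,L}1(z)\big].
\end{equation}
By Lemma \ref{L:memory}, $\partial_\theta^\gamma F_L=O(e^{-cL})$. The variable $M^{\delta,\alpha}_{0,L}1(z)$ is the density of the law of $Y$ when the signal starts at $z$. By \eqref{poly} and Corollary \ref{Cor:erg}, derivatives in $\alpha$ therefore cost only a power of $L$. This proves the uniform $C^r$ bounds.

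\medskip\noindent\emph{Step 2: Malliavin derivatives.} Let $D$ be the Malliavin derivative with respect to $Y$ under $\PP^*$, and let $F=\partial_\theta^\gamma F_L$. We claim that
\begin{equation}\label{mall}
[F]:=\|F\|_2+\sup_r\|D_rF\|_2+\sup_{r,r'}\|D_rD_{r'}F\|_2\le Ce^{-cL}.
\end{equation}
In the definition of $M^0$, insert the factors $e^{y\cdot\bar h(\bar U_r)}$ and $e^{y'\cdot\bar h(\bar U_{r'})}$ at times $r$ and $r'$, with $|y|,|y'|\le1$. Since $D_rZ=\bar h(\bar U_r)Z$, the variables $D_rF$ and $D_rD_{r'}F$ are derivatives in $(y,y')$, at zero, of the modified $F$.

Lemma \ref{L:stab} holds for the modified kernels, uniformly in $r,r',y,y'$. Indeed, its first and third bounds change only by bounded factors, and the proof of the second used only the multiplicativity of the weights and their moments. Each modified unit step is a product of at most three kernels $M^0$ and two smooth bounded multipliers, so the first part of Lemma \ref{L:block} holds for derivatives in $(\theta,y,y')$. The proof of Lemma \ref{L:memory}, with $(\theta,y,y')$ as the parameter, now gives \eqref{mall}.

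\medskip\noindent\emph{Step 3: an error of order $\delta$.} We show that
\begin{equation}\label{weak}
|\mathbf E^\delta_\alpha F-\mathbf E^0_\alpha F|\le CL\delta\,[F].
\end{equation}
For $0\le i\le L$, let $e_i$ be the mean of $F$ when the hidden process is the stationary multiscale signal up to time $i$, and the averaged model is run from $U^\delta_i$ afterwards. Then $e_L=\mathbf E^\delta_\alpha F$. The invariance of $\mu^\delta$ gives
\begin{equation}\label{inv}
\mu^\delta[\psi]-\mu^0[\psi]=\mu^\delta\big[(P^\delta_1-P^0_1)\psi^\sharp\big],\qquad \psi^\sharp=\sum_{j\ge0}(P^0_j-\mu^0)\psi .
\end{equation}
Hence $\mu^\delta-\mu^0=O(\delta)$, and $|e_0-\mathbf E^0_\alpha F|\le C\delta[F]$.

To compare $e_{i+1}$ with $e_i$, condition on the signal up to time $i$. Let $J(u)$ be the conditional mean of $F$ given also the increments of $Y$ on $[i,i+1]$ and the value $u$ of the slow variable at time $i+1$. It is the same functional in both models. We can write $J(u)=\E^*[\Psi(\bar U_{i+2},Y)Z_{i+1,i+2}]$. Here the mean is over $\bar U$, started from $u$ at time $i+1$, and over independent Wiener increments on $[i+1,i+2]$. The function $\Psi$ is the conditional mean of $F$ given $\bar U_{i+2}$ and the increments on $[i,i+2]$.

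Integration by parts in the noise $V$, with $Y$ fixed, gives $\partial_u^\beta J(u)=\E^*[\Psi(\bar U_{i+2},Y)\,\Xi_\beta]$. The weights $\Xi_\beta$ are bounded in $L^2$ uniformly in $u$, because the averaged coefficients have bounded derivatives. By the Cauchy--Schwarz and Jensen inequalities, $\E^*|\partial_u^\beta J(u)|^2\le C_\beta\|F\|_2^2$. The same argument applies to $D_rF$ and $D_rD_{r'}F$ for $r,r'\in(i,i+1)$. By Sobolev's embedding, the Hilbert norm
\[
|\varphi|_{\mathcal H}^2=\sum_{|\beta|\le k+4}\int|\partial^\beta\varphi(u)|^2\jb u^{-k-1}du
\]
dominates a multiple of $|\varphi|_{4,q}$ for some $q$. We have shown that
\begin{equation}\label{Jb}
\E^*|J|_{\mathcal H}^2+\E^*|D_rJ|_{\mathcal H}^2+\E^*|D_rD_{r'}J|_{\mathcal H}^2\le C[F]^2 .
\end{equation}

Let $J_j(t_1,\dots,t_j)$ be the chaos kernels of $J$ on the simplex. By Girsanov's theorem, the mean of $J(u)$ under a drift $\kappa$ is $\sum_j\int J_j(u)\cdot\kappa_{t_1}\otimes\dots\otimes\kappa_{t_j}$. Averaging over the signal on $[i,i+1]$, and denoting the gaps as in \eqref{chaos}, we get
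\[
e_{i+1}-e_i=\mathbf E^\delta_\alpha\sum_{j\ge0}\int\big(P^\delta_{s_0}h\cdots hP^\delta_{s_j}-P^0_{s_0}h\cdots hP^0_{s_j}\big)J_j(S_i)\,dt_1\cdots dt_j .
\]
Telescope so that only $P^0$ and $h$ stand to the right of the difference $P^\delta_{s_l}-P^0_{s_l}$, and apply Lemma \ref{L:smooth}. For $l=j$ there is no initial layer, since $J_j$ depends only on $u$. The integrand is thus at most
\[
C^{j+1}\jb{S_i}^{q'}\Big(\delta+\sum_{l<j}e^{-cs_l/\delta}\Big)|J_j|_{\mathcal H}.
\]
For a term with $1\le l<j$, fix $t_l$ and $t_{l+1}$. As a function of the other times, $J_j$ is a restriction of a chaos kernel of $D_{t_l}D_{t_{l+1}}J$. By \eqref{Jb} and the Cauchy--Schwarz inequality, the integral of $|J_j|_{\mathcal H}$ over these times is at most $C[F]/\sqrt{(j-2)!}$. Integrating $e^{-cs_l/\delta}$ then gives a factor $C\delta$. The term $l=0$ is treated in the same way with $D_{t_1}J$, and the term $\delta$ with $J$ itself. Summing over $j$ gives $|e_{i+1}-e_i|\le C\delta[F]$, which proves \eqref{weak}. With \eqref{series} and \eqref{mall}, it follows that $|\partial_\theta^\gamma(K_\delta-K_0)|\le C_\gamma\delta$.

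\medskip\noindent\emph{Step 4: the limit.} By Step 3 and the Arzel\`a--Ascoli theorem, it suffices to show that $(K_\delta-K_0)/\delta$ converges pointwise. By \eqref{mall}, \eqref{weak} and dominated convergence, we may fix $L$ and consider $F=F_L$ alone. Its chaos kernels are $f_j=\E^*D_{t_1}\cdots D_{t_j}F$. The Malliavin derivatives of $\log\pi_0M^0_{s,t}1$ are the joint cumulants of $\bar h(\bar U_{t_1}),\dots,\bar h(\bar U_{t_j})$ under the path law weighted by $Z_{s,t}$. Hence each $f_j$ is bounded, and continuous wherever no $t_l$ is an integer. We have
\[
\mathbf E^\delta_\alpha F-\mathbf E^0_\alpha F=\sum_{j\ge1}\int f_j\cdot\Big(\mu^\delta[hP^\delta_{s_1}h\cdots P^\delta_{s_{j-1}}h]-\mu^0[hP^0_{s_1}h\cdots P^0_{s_{j-1}}h]\Big)dt_1\cdots dt_j .
\]
As in Step 3, the $j$th term is at most $\delta C_L^j/\sqrt{(j-2)!}$ for $j\ge2$, so we may also fix $j$.

Telescope as before and divide by $\delta$. The term containing $\mu^\delta-\mu^0$ converges by \eqref{inv} and Lemma \ref{L:smooth}. In each other term, the measure to the left of $P^\delta_{s_l}-P^0_{s_l}$ converges in weighted total variation, by Proposition \ref{P:tv} and \eqref{inv}. The contribution of $\mathcal R^\delta_{s_l}$ then converges by Lemma \ref{L:smooth}. In the contribution of $\delta^{-1}(P^F_{s_l/\delta}-\Pi)$, substitute $s_l=\delta r$, keeping $t_1$ and the other gaps $s_1,\dots,s_{j-1}$ fixed. It converges by \eqref{frozen}, the continuity of $f_j$ and dominated convergence. \qed

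\end{document}
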